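# Bounds on Wandering in Topologically Trivial Directed Polymer Melts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations, directed polymers wander very little when the melt is constrained to be topologically trivial. We prove that the constraint does change the wandering exponent, for a melt whose strands meet in multiples of three half-twists. The constraint is then exactly that of the locally free group. For any number of strands of length $L$, the r.m.s. displacement over a height $y\ll L$ is at most of order $y^{1/5}$. At the midpoint it is at most of order $L^{5/22}$, up to logarithms, after averaging $L$ over a factor of two. Both exponents are below the $1/4$ of the array of obstacles model. We also obtain sub-Brownian bounds for single crossings and for a 3D melt. Finally, we show that the maximal excursion of a strand does not saturate, contrary to a recent conjecture. We do not prove the logarithmic law suggested by simulations.

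---

A melt of directed polymers with fixed ends forms a braid, and the braid type cannot change as the strands move. Requiring it to be trivial couples every part of the melt to every other. The usual theoretical response is to freeze all strands but one. This gives the array of obstacles model, in which a strand of length $L$ wanders a distance $L^{1/4}$ [1].

Serna, Bunin and Nahum simulated the interacting melt and found much smaller wandering, which they fitted to $(\ln L)^\zeta$ [2]. They obtained $\zeta\simeq1.5$ for the braid group and $\zeta\sim1$ for the locally free group [3], in which three-strand moves are absent. Fedotov, van der Hoek and Nechaev have since argued, within the locally free model, that the logarithm is transient and that the wandering saturates [4]. These conclusions rest on simulations and approximate arguments. We know of no published proof that the exponent of an interacting melt is even below the Brownian value $1/2$.

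Here we prove that it is below $1/4$ in a melt of genuine braids, with no small parameter and uniformly in the number of strands. The reason is collective. To become more deeply entangled, a block of neighbouring strands must advance together, and a wide block does so slowly.

*Model.* Take $n$ strands at sites $1,\dots,n$, with heights $0\le y\le L$. *Column* $x$ is the gap between sites $x$ and $x+1$. A configuration is a finite set of *contacts* $(x,y,k)$, with $k$ a nonzero integer. At such a contact the two strands beside column $x$ make $3k$ half-twists, so they are exchanged when $k$ is odd. Each contact has weight $w_k\,dy$, where

$$w_k=\tfrac12(1-z)z^{|k|-1},\qquad 0\le z<1. \tag{1}$$

Thus $z$ is a Boltzmann factor for extra twisting, and $\sum_kw_k=1$ fixes the unit of height. We keep only configurations that are trivial in the braid group.

Let $a_x=\sigma_x^3$, where $\sigma_x$ is the usual braid generator. Crisp and Paris proved that powers $\sigma_x^m$ with $m\ge2$ generate a group whose only defining relations are commutation for $|x-x'|\ge2$ [5]. So the $a_x$ generate the locally free group $G$, which is exact for this melt. For $z=0$ we recover the dilute-crossing limit of the locally free models of Refs. [2,4], with open boundaries.

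The partition function is

$$Z(L)=\langle1|e^{LA}|1\rangle,\qquad A=\sum_{x,k}w_k\,a_x^k, \tag{2}$$

with $A$ acting on $\ell^2(G)$. Let $g(s,y)$ be the ordered product of the contacts in $(s,y]$, and put $g_y=g(0,y)$. Shifting all heights modulo $L$ conjugates the full word, so it preserves the ensemble.

If $X_i(y)$ is the position of strand $i$, the r.m.s. and mean wandering are

$$D(y)^2=\frac1n\sum_i\big\langle(X_i(y)-i)^2\big\rangle,\qquad D_1(y)=\frac1n\sum_i\big\langle|X_i(y)-i|\big\rangle .$$

*Results.* Throughout, $C$ denotes constants depending only on $z$. We take $n\ge2$, $L\ge3$ and $1\le y\le L/2$. An overline denotes the average over $L\in[\Lambda,2\Lambda]$, for $\Lambda$ large.

**Theorem 1.** For $0<z<1$,

$$D(y)^2\le C\Big[y^{2/5}+y\sqrt{\ln L/L}\,\Big], \tag{3}$$

$$\overline{D(L/2)^2}\le C\,\Lambda^{5/11}(\ln\Lambda)^{3/11}. \tag{4}$$

In particular, $D(y)\le Cy^{1/5}$ whenever $y\le(L/\ln L)^{5/6}$. If $D(L/2)\sim L^\nu$, then $\nu\le5/22$. Since the bounds are uniform in $n$, they survive the limit of an infinitely wide melt.

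Theorem 1 allows multiple twists to be arbitrarily rare, but not absent. Without them we have weaker bounds that are still sub-Brownian.

**Theorem 2.** For $0\le z<1$,

$$D_1(y)\le C\Big[y^{1/3}+y\sqrt{\ln L/L}\,\Big],\qquad \overline{D_1(L/2)}\le C\,\Lambda^{3/7}(\ln\Lambda)^{2/7}. \tag{5}$$

The next three paragraphs derive both theorems from inequalities proved in the appendices.

*Complexity of a block.* Each element of $G$ is a product of *pieces* $a_x^k$, $k\neq0$, in which any two pieces of one column are separated by a piece of an adjacent column. This product is unique up to commutations [6], and may be pictured as a heap [3]. A contact adds a piece on top of the heap, changes the exponent of an uncovered piece, or removes an uncovered piece.

Fix positive integers $\ell$ and $K$. Divide the columns into blocks $B$ of widths between $\ell$ and $2\ell$. (If $n\le\ell$, then $D,D_1\le\ell$ and the bounds below are trivial.)

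Given a heap, erase the pieces outside $B$, without cancelling any others. Order the remaining pieces in any way allowed by commutation, and cut the resulting word into consecutive parts of two kinds:

- a single piece, at cost $1$;
- a *gapped* part, which avoids at least one column of $B$, at cost $K$.

Let $\Phi_B$ be the smallest total cost. The idea of making such subgroups cheap, to expose a tree-like geometry, is familiar from geometric group theory [7].

Deleting pieces cannot raise the cost. Hence $\Phi_B(gg')\le\Phi_B(g)+\Phi_B(g')$. A contact in $B$ changes $\Phi_B(g_y)$ by at most $1$, and other contacts do not change it.

Let $\operatorname{osc}_B$ be the maximum minus the minimum of $\Phi_B(g_y)$ over $s\le y\le s'$. App. A shows that

$$\Phi_B\big(g(s,s')\big)\le2\operatorname{osc}_B+7K. \tag{6}$$

So a complicated sub-braid can only be made by a large change in $\Phi_B(g_y)$.

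*Stiffness.* About $\ell t$ contacts occur in a block over a height $t$. App. B shows that their effects on $\Phi_B$ add like the steps of a random walk, apart from a drift that is small near $y=L/2$. For the interval of height $t\le L/2$ centred on $L/2$,

$$\frac1n\sum_B\langle\operatorname{osc}_B\rangle\le4\sqrt{t/\ell}+\sqrt{t\Delta}. \tag{7}$$

Here $\Delta=\Delta(L,t)$ is given by the free energy and obeys

$$\Delta\le C\,\frac{t\ln L}{L},\qquad \overline\Delta\le C\,\frac{t^2\ln\Lambda}{\Lambda^2}. \tag{8}$$

The second bound holds for fixed $t\le\Lambda/2$.

For $1\le t\le y$, cut $[0,y]$ into at most $2y/t$ intervals of height at most $t$. Each can be shifted into the central interval without changing the law of its sub-braid. Subadditivity and Eqs. (6) and (7) then give

$$\frac1n\sum_B\big\langle K+\Phi_B(g_y)\big\rangle\le C\,\frac yt\left[\frac K\ell+\sqrt{\frac t\ell}+\sqrt{t\Delta}\right]. \tag{9}$$

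*From complexity to wandering.* Apps. C and D show that the left side of Eq. (9), multiplied by a constant, bounds

- $D(y)^2$, if $K=\ell^3$ and $z>0$;
- $D_1(y)$, if $K=\ell^2$ and $z\ge0$.

The first statement expresses the diffusion of strands through the heap: moving them a distance $\ell$ takes about $\ell^2$ pieces in each column.

In the first case we take $\ell=\lceil t^{1/5}\rceil$ and obtain

$$D(y)^2\le C\,\frac yt\Big[t^{2/5}+\sqrt{t\Delta}\Big]. \tag{10}$$

Setting $t=y$ gives Eq. (3). Setting $y=L/2$ and $t=(\Lambda^2/\ln\Lambda)^{5/11}$, and using $\overline{\sqrt\Delta}\le(\overline\Delta)^{1/2}$, gives Eq. (4).

In the second case we take $\ell=\lceil t^{1/3}\rceil$. The choices $t=y$ and $t=(\Lambda^2/\ln\Lambda)^{3/7}$ give the two bounds in Eq. (5).

*Three dimensions.* Now place the strands on a rectangular grid of size at least $3\times3$. The columns are the edges $e$, and two columns are adjacent if they share a site. Let a contact make $7k$ half-twists about its edge, with the weights (1).

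The constraint is again exactly locally free. In the double cover of the plane branched over the strands, the half-twists lift to Dehn twists. Their curves meet once for adjacent edges and are otherwise disjoint. They are essential, and are distinct in homology modulo 2. Seo proved that the seventh powers of Dehn twists about such curves have no defining relations except commutation for disjoint curves [8]. App. D then gives the following.

**Theorem 3.** For $0<z<1$ and any size of grid, $D(y)^2\le C\big[y^{1/2}+y\sqrt{\ln L/L}\,\big]$. In particular, $D(L/2)\le C(L\ln L)^{1/4}$.

*The span.* Ref. [4] defines the span of a strand as its largest displacement at any height. It proposes that, for a fixed large number of strands, the mean span has a finite limit as $L\to\infty$. A pattern argument in the style of Kesten [9] rules this out.

Consider the lattice models of Refs. [2,4] themselves, with either group. There are $n\ge3$ strands on a ring, displacements are unwrapped, and the number of rows $L$ is even. The transfer matrix is self-adjoint with norm at most $3^n$, so $Z(L+4r)\le3^{4rn}Z(L)$.

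Take a configuration in which a given strand has span less than $r$. At any of the $L+1$ integer heights, insert $4r$ rows that carry this strand over $2r$ neighbours and back. The braid stays trivial. The displacement now has a unique maximum, in the middle of the inserted rows, so the insertion can be undone uniquely. Therefore

$$\operatorname{Prob}(\text{span}<r)\le\frac{3^{4rn}}{L+1}. \tag{11}$$

The span thus exceeds $(\ln L)/5n-1$ with probability tending to one. This growth comes from rare, short excursions. It does not exclude saturation of the midpoint displacement, which is the quantity simulated in Ref. [4].

*Comparison with earlier work.* Theorem 1 excludes, for this melt, both the array of obstacles exponent $1/4$ [1] and the exponent $1/3$ that follows from two-strand constraints [2]. Refs. [2,4] rejected the array of obstacles law on numerical grounds. Eqs. (3) and (4) establish its failure at arbitrarily large scales.

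Our bounds are weaker than the laws proposed in those papers, and do not decide between them. Theorems 1–3 also use continuous heights and a locally free constraint. They do not cover the lattice model with three-strand moves.

*Future directions.* The main open problem is to include three-strand moves. The braid group contains layered configurations in which strands slide freely over one another. Excluding these will need an entropic estimate that has no counterpart above.

A second problem is to find a lower bound on $D(L/2)$. We do not know whether the exponent $1/5$ can be improved uniformly in $n$.

## Appendix A: Retracing the heap

We prove Eq. (6), writing $\Phi$ for $\Phi_B$ and using the same notation for the cost of any word of pieces.

Follow the individual pieces as the height increases from $s$ to $s'$. Let $V$ consist of the pieces of $g_s$ that are removed, and $U$ of the pieces of $g_{s'}$ that are created. The other pieces are present throughout. One of these can change its exponent only while it is uncovered, so those that do change lie in distinct, non-adjacent columns. Hence

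$$g(s,s')=V^{-1}EU,$$

where $E$ records the changes of exponent. Within $B$, the word $E$ is gapped or is a single piece, so $\Phi(E)\le K$.

Suppose $U$ has pieces in a column $x\in B$. Let $\alpha$ be the lowest of them, created at height $y$. In the heap restricted to $B$, let $P$ consist of $\alpha$ and all pieces that must precede it. This set is the same at heights $y$ and $s'$.

At height $y$, every piece of column $x$ belongs to $P$. The remaining pieces can therefore be placed last, as one gapped part:

$$\Phi(g_y)\le\Phi(P)+K.$$

Now take an optimal cutting of $g_{s'}$, with parts of costs $c_1,\dots,c_m$, and suppose $\alpha$ lies in part $i$. All of $P$ lies in the first $i$ parts. The pieces of $U$ in the first $i-1$ parts avoid column $x$, and so can be gathered into one gapped part. Thus

$$\Phi(P)\le c_1+\dots+c_i,\qquad \Phi(U)\le K+c_i+\dots+c_m.$$

Since $c_i\le K$, these three inequalities give

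$$\Phi(U)\le\Phi(g_{s'})-\Phi(g_y)+3K\le\operatorname{osc}_B+3K.$$

The bound is trivial if $U$ has no pieces in $B$. Running the same argument from $s'$ down to $s$ gives the same bound for $V$. The cost is unchanged by reversing a word, so adding the three contributions proves Eq. (6).

## Appendix B: Fluctuations of a block

Let $\psi_y=e^{yA}|1\rangle$. This is a positive function on $G$, with $\psi_y(g)=\psi_y(g^{-1})$ and $\langle\psi_y|\psi_{y'}\rangle=Z(y+y')$. The law of $g_y$ is $\psi_y\psi_{L-y}/Z(L)$.

Let $\rho\in[0,n]$ be the top of the spectrum of $A$, and define

$$F(L)=\rho L-\ln Z(L),\qquad n\Delta=F(L)-F(L-t)-tF'(L).$$

By the spectral theorem, $F$ is nondecreasing and concave, with $F(0)=0$.

*Free energy.* We first show that

$$F(L)\le Cn\ln(2+L). \tag{B1}$$

This is Haagerup's argument [10], known to extend to these groups [11]. We repeat it to track the dependence on $n$.

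Write elements as reduced words in the letters $a_x^{\pm1}$, and let $m_x$ count the letters in column $x$. Suppose the function $f$ is supported on elements with a given vector $m$. Any product of reduced words has the form

$$(g_1c)(c^{-1}g_2)=g_1g_2,$$

with $g_1g_2$ reduced. Split the convolution $f*f'$ according to the count vector of $c$, which has $\prod_x(m_x+1)$ possible values.

An element has at most one prefix, and at most one suffix, with a given count vector. So within one term, the product determines $g_1$ and $g_2$. The Cauchy–Schwarz inequality in $c$ then bounds the $\ell^2$ norm of that term by $\|f\|_2\|f'\|_2$. Hence

$$\|f\|_{\rm op}\le\prod_x(m_x+1)\,\|f\|_2 .$$

Apply this to $\psi_s$, whose operator norm is $e^{\rho s}\ge1$. Choose $\theta>0$ with $ze^\theta<1$. The part of $\psi_s$ on elements with more than $M$ letters has $\ell^1$ norm at most

$$\exp\Big(-\theta M+ns\sum_kw_ke^{\theta|k|}\Big).$$

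This is at most $1/2$ for $M=Cn(1+s)$. When $\sum_x m_x\le M$, both the number of vectors $m$ and the product $\prod_x(m_x+1)$ are at most $[C(1+s)]^n$. Therefore

$$e^{\rho s}\le2[C(1+s)]^{2n}Z(2s)^{1/2},$$

which proves Eq. (B1).

Concavity gives $n\Delta\le t[F'(L-t)-F'(L)]$ and $F'(s)\le F(s)/s$. The first bound in Eq. (8) follows at once. For the second,

$$\int_\Lambda^{2\Lambda}\big[F'(L-t)-F'(L)\big]\,dL\le F(\Lambda)-F(\Lambda-t)\le tF'(\Lambda/2).$$

*Approximate reversibility.* For $g'=ga_x^k$, the probability per unit height of the step $g\to g'$ is

$$J_y(g,g')=w_k\,\psi_y(g)\,\psi_{L-y}(g')/Z(L).$$

Its sum over all steps is $\varepsilon=Z'(L)/Z(L)\le n$.

Put $y_\pm=(L\pm t)/2$ and $f_y=\ln(\psi_{L-y}/\psi_y)$. Between contacts, $f_y(g_y)$ changes at mean rate $-2\varepsilon$. At a step $g\to g'$ it jumps by $\ln[J_y(g,g')/J_y(g',g)]$. All these quantities are integrable: the total twist has exponential tails, and $|\ln\psi_y(g)|$ grows at most quadratically in the length of $g$.

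The elements $g_{y_+}$ and $g_{y_-}$ have the same law, and $f_{y_-}=-f_{y_+}$. Jensen's inequality gives

$$\langle f_{y_+}(g_{y_+})\rangle\le\ln\big[Z(L-t)/Z(L)\big].$$

Computing the mean change of $f_y(g_y)$ across the interval, we find

$$\int_{y_-}^{y_+}\!dy\sum_{g,g'}J_y(g,g')\ln\frac{J_y(g,g')}{J_y(g',g)}=2\langle f_{y_+}(g_{y_+})\rangle+2\varepsilon t\le2n\Delta .$$

Pinsker's inequality, for two measures of mass $\varepsilon t$, now yields

$$\int_{y_-}^{y_+}\!dy\sum_{g,g'}\big|J_y(g,g')-J_y(g',g)\big|\le2n\sqrt{t\Delta}. \tag{B2}$$

*Martingales.* We use the forward–backward decomposition of Lyons and Zheng [12], which was applied to trees in Ref. [13].

The process $g_y$ is Markov in both directions. Let $b^+$ and $b^-$ be the drifts of $\Phi_B(g_y)$ for increasing and decreasing height. Let $M^\pm$ be the corresponding martingales, started at zero at $y_\mp$. Subtracting the two decompositions of an increment gives

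$$\operatorname{osc}_B\le\sup|M^+|+\sup|M^-|+\frac12\int_{y_-}^{y_+}|b^+-b^-|\,dy .$$

Let $N_B$ be the mean number of contacts in $B$ during the interval. The jumps of $\Phi_B$ are at most $1$ in size, so Doob's inequality gives $\langle\sup|M^\pm|\rangle\le2\sqrt{N_B}$. There are at most $n/\ell$ blocks, and $\sum_BN_B\le nt$. Hence

$$\sum_B\sqrt{N_B}\le n\sqrt{t/\ell}.$$

The forward and backward rates from $g$ to $g'$, multiplied by the probability of $g$, are $J_y(g,g')$ and $J_y(g',g)$. Each step affects only one block. So $\sum_B\int\langle|b^+-b^-|\rangle\,dy$ is bounded by the left side of Eq. (B2). This proves Eq. (7).

## Appendix C: Random parities

Let $z>0$. We show that, after a suitable conditioning, the pieces of $g_y$ exchange their strands independently.

Split each contact into $|k|$ letters, and reduce the word from the bottom. A new letter cancels the last surviving letter of its column if that letter has the opposite sign and no later surviving letter lies in an adjacent column. Otherwise the new letter survives. Since the braid is trivial, every letter is eventually paired.

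Call the set of pairs joining two given contacts a *bundle*. The *skeleton* consists of the columns, heights and signs of the contacts, together with the list of which contacts are joined by bundles. It omits the sizes of the bundles.

Every choice of sizes $m\ge1$ gives a trivial braid with the same skeleton. To see this, proceed by induction over the contacts. The surviving letters always form the open bundles, in an arrangement that does not depend on their sizes. A contact removes whole bundles from the top of its column in a fixed order. Whether its next letter can cancel depends only on which bundles remain.

By Eq. (1), a bundle of size $m$ contributes a factor $z^{2m}$. Given the skeleton, the sizes are therefore independent geometric variables, with

$$\langle(-1)^m\rangle=-\frac{1-z^2}{1+z^2}.$$

The skeleton fixes the shape of the heap of $g_y$, and hence every $\Phi_B(g_y)$. Each piece is a union of bundles of one sign, and different pieces use different bundles. So the exponents of the pieces have independent parities. The piece $\alpha$ exchanges its strands with a probability

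$$q_\alpha\le1-p,\qquad p=\frac{z^2}{1+z^2}. \tag{C1}$$

## Appendix D: Transport through the heap

*Stages.* Take an optimal cutting of $g_y$ in block $B$, and group consecutive single pieces into runs of at most $K$. This divides the pieces of $B$ into

$$R_B\le1+2\Phi_B(g_y)/K \tag{D1}$$

successive *stages*. Each stage is gapped or has at most $K$ pieces. Put $R=\sum_BR_B$.

The orders chosen in the different blocks can be merged into one allowed order of the whole heap. To do so, add the blocks from left to right. The only new constraints involve the two columns at the junction, whose pieces are totally ordered. Go through these pieces in order, and before each one list all unlisted pieces that precede it on its own side. Then list whatever remains. We use the merged order from now on.

*Mean displacement.* Let $K=\ell^2$. Let $\mathcal N_x$ be the number of strands that started to the left of column $x$ and are now to its right. A piece in column $x$ changes $\mathcal N_x$ by at most $1$, and other pieces do not change it. Also, $|\mathcal N_x-\mathcal N_{x+1}|\le1$.

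In each stage of $B$, some column has at most $\ell$ pieces. Hence $\mathcal N_x$ changes by at most $5\ell$ per stage, for every $x\in B$. It follows that

$$\sum_i|X_i-i|=2\sum_x\mathcal N_x\le20KR .$$

With Eq. (D1), this is the bound used for Theorem 2.

*Current and dissipation.* Now let $K=\ell^3$ and $z>0$, and condition on the skeleton. Let $v(x)$ be the expected starting site of the strand currently at site $x$. Initially $v(x)=x$.

For a piece in column $x$, put

$$u=v(x+1)-v(x),\qquad j=qu,\qquad d=qu^2 .$$

By independence, the piece adds $j$ to $v(x)$ and subtracts $j$ from $v(x+1)$. Note that $j^2\le d$.

Let $S$ be the conditional mean of $\sum_i(X_i-i)^2$. Then $S=2\sum_xx[x-v(x)]$, with $v$ evaluated at the end, so

$$S=2\sum_\alpha j_\alpha . \tag{D2}$$

A piece lowers $\sum_xv(x)^2$ by $2q(1-q)u^2\ge2pd$. The total decrease is $S-\sum_x[x-v(x)]^2$. Hence

$$\mathcal D\equiv\sum_\alpha d_\alpha\le\frac S{2p}. \tag{D3}$$

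We must bound the total current in terms of $\mathcal D$. A bound involving the number of pieces is immediate, much as in Ref. [14]. A gapped stage, however, can contain arbitrarily many pieces.

*A window estimate.* Take a window of $W$ consecutive sites and any stretch of the ordered heap. Call a piece *interior* if both of its sites are in the window, and *boundary* if exactly one is. We claim that

$$\Big|\sum_{\rm int}j\Big|\le W^{3/2}\Big(\sum_{\rm int}d\Big)^{1/2}+W\sum_{\rm bd}|j| . \tag{D4}$$

The proof uses an interaction functional, in the spirit of Ref. [15].

For $\delta>0$, let $\Gamma$ be the odd function with $\Gamma'(s)=\min(|s|/\delta,1)$. Then $|\Gamma(s)-s|\le\delta/2$, and $\Gamma'$ has Lipschitz constant $1/\delta$. Summing over pairs of sites in the window, define

$$Q_0=\sum_{x<x'}\big[v(x')-v(x)\big],\qquad Q=\sum_{x<x'}\Gamma\big(v(x')-v(x)\big).$$

These differ by at most $W^2\delta/4$. A boundary piece changes each of them by at most $W|j|$. An interior piece changes $Q_0$ by exactly $-2j$.

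Consider the effect of an interior piece at $(x,x+1)$ on $Q$. A third site lies on the same side of both $x$ and $x+1$. Its two terms therefore have the form $h(v(x))+h(v(x+1))$, where $h'$ has Lipschitz constant $1/\delta$. Their change is

$$\int_0^j\big[h'(v(x)+r)-h'(v(x+1)-r)\big]\,dr ,$$

which has magnitude at most $|j||u|/\delta=d/\delta$. The term for the pair $(x,x+1)$ itself changes by at most $2d/\delta$, because $\Gamma'\le|u|/\delta$ on $[-|u|,|u|]$. Altogether, $Q$ changes by at most $Wd/\delta$.

Comparing the total changes in $Q_0$ and $Q$ gives

$$2\Big|\sum_{\rm int}j\Big|\le\frac W\delta\sum_{\rm int}d+\frac{W^2\delta}2+2W\sum_{\rm bd}|j| .$$

The choice $\delta^2=W^{-1}\sum_{\rm int}d$ proves Eq. (D4). If this sum vanishes, every interior $j$ is zero and there is nothing to prove.

*Mean square displacement.* In each stage of each block, choose a *cut column*. For a gapped stage, take an empty column. Otherwise, take the column with the smallest $\sum|j|$ during that stage.

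In the latter case there are at most $K$ pieces, spread over at least $\ell$ columns. The Cauchy–Schwarz inequality, applied within each stage and then over the stages, gives

$$\ell\sum_{\rm cut}|j|\le\sqrt{KR\,\mathcal D}. \tag{D5}$$

At each point in the merged order, the current cut columns divide the sites into windows of at most $4\ell$ sites. A window changes only when one of the two blocks that bound it begins a new stage. So there are at most $2R$ stretches in total during which a window stays fixed.

Every piece is either interior to one window, or lies in a cut column and is a boundary piece for two windows. Summing Eq. (D4) over the stretches and using Eq. (D5),

$$\frac S2\le(4\ell)^{3/2}\sqrt{2R\,\mathcal D}+(1+8\ell)\sum_{\rm cut}|j|\le21\sqrt{KR\,\mathcal D}.$$

Eq. (D3) now gives $S\le882\,KR/p$. Inserting Eq. (D1) and averaging over skeletons, we obtain

$$D(y)^2\le\frac Cn\sum_B\big\langle K+\Phi_B(g_y)\big\rangle .$$

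This completes the proof of Theorem 1.

*The 3D melt.* Take each edge as its own block, with $\ell=K=1$. Then $\Phi_B$ simply counts the pieces on that edge. Apps. A–C use nothing about the arrangement of the columns, and there are now at most $2n$ of them. So Eq. (9) holds with different constants. With $t=y$, it bounds the mean number of pieces of $g_y$ per strand by

$$C\Big[\sqrt y+y\sqrt{\ln L/L}\,\Big].$$

For either Cartesian coordinate, Eq. (D2) holds with the sum restricted to edges in that direction. Eq. (D3) also holds, since the other edges only add dissipation. If the heap has $N$ pieces, then

$$S\le2\sqrt{N\mathcal D}\le2\sqrt{NS/2p},$$

so $S\le2N/p$. Adding the two coordinates and averaging proves Theorem 3.

## References

[1] A. R. Khokhlov and S. K. Nechaev, Phys. Lett. A **112**, 156 (1985).

[2] P. Serna, G. Bunin and A. Nahum, *Topological constraints in directed polymer melts*, arXiv:1507.02305.

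[3] A. M. Vershik, S. Nechaev and R. Bikbov, Commun. Math. Phys. **212**, 469 (2000).

[4] D. Fedotov, P. H. W. van der Hoek and S. Nechaev, *Topological localization in unentangled random braids*, arXiv:2611.05721.

[5] J. Crisp and L. Paris, Invent. Math. **145**, 19 (2001), Theorem 1.

[6] E. R. Green, *Graph products of groups*, Ph.D. thesis, University of Leeds (1990). See also Sec. 5 of Ref. [5].

[7] S.-h. Kim and T. Koberda, Int. J. Algebra Comput. **24**, 121 (2014).

[8] D. Seo, *Powers of Dehn twists generating right-angled Artin groups*, arXiv:1909.03394, Theorem 1.1.

[9] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[10] U. Haagerup, Invent. Math. **50**, 279 (1979).

[11] I. Chatterji and K. Ruane, Geom. Funct. Anal. **15**, 311 (2005).

[12] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[13] A. Naor, Y. Peres, O. Schramm and S. Sheffield, Duke Math. J. **134**, 165 (2006).

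[14] J. Gao, Phys. Rev. A **92**, 052331 (2015).

[15] J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann, en dimension 1 d'espace*, Journées Équations aux Dérivées Partielles (1987).
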